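# The Kerr Green function near the light cone, to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complete singular part of the retarded Green function of the scalar wave equation, and of the Teukolsky equation, outside a Kerr black hole. Near a generic null geodesic we prove that it equals an explicit superposition of WKB waves, to all orders and also at caustics. Away from caustics the superposition becomes a convergent series in the difference between the radial and polar Mino times. After one explicit amplitude is factored out, every coefficient is a rational function of the endpoint data and four elliptic integrals. The nongeneric geodesics are obtained as limits. The geodesic may cross any number of caustics, and it need not approach the photon sphere. We give the first two coefficients explicitly, check them in flat and Schwarzschild spacetimes, and compare the late-time limit with the eikonal quasinormal-mode approximation.

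## I. Introduction

A compact object that spirals into a supermassive black hole spends many orbits in the strong-field region, and such inspirals are among the main sources for space-based gravitational wave detectors. The inspiral is driven by the self-force, which can be written as an integral of the retarded Green function over the past worldline [1,2]. Light can circle the black hole and return to the worldline, so this integral meets infinitely many singularities. A truncated mode sum smears each of them, and it is therefore valuable to know them analytically.

Close to the source the singularity has the Hadamard form $U\delta(\sigma)+VH(-\sigma)$, where $\sigma$ is the world function and $H$ is the step function. Past successive caustics, the leading term runs through the cycle $\delta(\sigma),\,1/\pi\sigma,\,-\delta(\sigma),\,-1/\pi\sigma$ [3–6]. General parametrix constructions [7,8] give the form of all further terms, but leave their coefficients as solutions of a hierarchy of transport equations. For the scalar field in Schwarzschild, Casals and Nolan [9] expressed the full structure through the Hadamard coefficients of a two-dimensional spacetime, assuming the convergence of a series. The Teukolsky equation on the same background is treated in [10,11]. The methods of [9–11] rely on spherical symmetry.

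For Kerr, Yang, Zhang, Zimmerman and Chen [12] summed the quasinormal modes (QNMs) in the eikonal limit. Their formula approximates the leading singularity for geodesics that pass near the photon sphere, and it excludes caustics. Yang and Casals [13] computed $U$ on the direct ray by numerical transport. Recent work has clarified the convergence of the QNM sum and the branch-cut contribution [14]. The leading amplitude can also be extracted from the known solution of geodesic deviation [15]. We know of no closed form, on a general Kerr null geodesic, for $V$ or for any higher coefficient.

In this work we obtain all of these coefficients in closed form, for any black hole spin and after any number of caustic crossings. We show that the resulting series converges, and we give an integral representation that remains valid at caustics. The method is to superpose separated WKB waves and match them to the Green function along the geodesic. WKB series have been used before for short-distance expansions of $V$ in spherical symmetry [16]. Our result fixes the Green function up to a smooth function, which we do not compute.

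Section II separates the wave equation and states the general theorems that we use. In Sec. III we construct the WKB waves, and in Sec. IV we superpose them. Section V proves that the superposition has the singularities of the Green function. The final formulas are collected in Sec. VI and examined in limiting cases in Sec. VII. We conclude in Sec. VIII. We use geometric units, take $0\le a\le M$, and work outside the horizon. A prime always refers to the source point.

## II. Separation of variables

### A. The wave equation

We use Boyer-Lindquist coordinates with $z=\cos\theta$ and $\Sigma=r^2+a^2z^2$. The radial and angular problems have the same form. We label them by $j=r,z$, write $q$ for the corresponding coordinate, and define

$$
\begin{aligned}
\Delta_r&=r^2-2Mr+a^2,& P_r&=E(r^2+a^2)-aL,& \epsilon_r&=1,& s_r&=is,\\
\Delta_z&=1-z^2,& P_z&=L-aE(1-z^2),& \epsilon_z&=-1,& s_z&=s .
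\end{aligned}\tag{2.1}
$$

The integer $s$ is the spin weight. We usually omit the label $j$, and an overdot denotes $\partial_q$.

On fields proportional to $e^{-i\omega t+im\phi}$, with $\omega=\lambda E$ and $m=\lambda L$, the wave operator is

$$
\mathcal T=\mathcal L_r+\mathcal L_z,\qquad
\mathcal L_j=\partial_q\Delta\partial_q+\frac{\epsilon}{\Delta}\Big(\lambda P-\tfrac12s_j\dot\Delta\Big)^2+2\epsilon\lambda s_j\dot P .\tag{2.2}
$$

For $s=0$ it equals $\Sigma\Box$. In general it is the Teukolsky operator [17], written for $\Delta_r^{s/2}$ times the usual field. The retarded Green function obeys

$$
\mathcal TG=-4\pi\,\delta(t-t')\,\delta(r-r')\,\delta(z-z')\,\delta(\phi-\phi').\tag{2.3}
$$

In the Kinnersley tetrad the Green function is $(\Delta_r'/\Delta_r)^{s/2}G$.

We take $\lambda^2$ as the separation constant. The equations $\mathcal L_ju=\epsilon\lambda^2u$ then read

$$
(\Delta\partial_q)^2u+Qu=0,\qquad
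Q=\epsilon\Big[\big(\lambda P-\tfrac12s_j\dot\Delta\big)^2+2\lambda s_j\Delta\dot P-\lambda^2\Delta\Big].\tag{2.4}
$$

### B. Null geodesics

Carter's constant $\mathcal Q+(L-aE)^2$ is positive except on the principal null geodesics, and we scale the momentum $\xi$ so that it equals one. In Mino time $\tau$ the motion is [18]

$$
\frac{dq}{d\tau}=y,\qquad y^2=R\equiv\epsilon(P^2-\Delta),\qquad
\xi=-E\,dt+L\,d\phi+\sum_j\frac{y\,dq}{\Delta}.\tag{2.5}
$$

Let $\gamma$ be a future-directed null geodesic segment from $x'$ to $x$. We write $\nu$ for its total number of radial and polar turning points, and set

$$
Y=y_r\,y_r'\,y_z\,y_z' .\tag{2.6}
$$

We call $\gamma$ *regular* if it is not principal, $E$, $L$ and $Y$ are nonzero, and both polynomials $R_j$ have simple roots. Regular segments are open and dense, because neither discriminant vanishes identically. Indeed, $R_r$ has simple roots for $L=aE$ and small $E\neq0$, and $R_z$ has a multiple root only if $(L-aE)^2=1$ or $4aEL=-1$.

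All integrals $\int dq$ run from $q'$ to $q$ along the motion. At a turning point the path makes a small circle around the root of $R$, so that $y$ changes sign. For the integrands below, which are odd in $y$, this gives the Hadamard finite part. It also allows differentiation in $E$ and $L$ under the integral sign. The four elliptic integrals that we need are

$$
\tau_j=\int\frac{dq}{y},\qquad I_j=\int\frac{q^2\,dq}{y}.\tag{2.7}
$$

On a null geodesic $\tau_r=\tau_z=\tau$, and the affine length is $I_r+a^2I_z$.

### C. General properties of the singularities

We regard $G$ as a distribution in both points. We write $G\simeq\mathcal G$ at $\gamma$ if the wavefront set of $G-\mathcal G$ contains neither of the covectors $\pm(\xi,-\xi')$ over $(x,x')$. This isolates the contribution of $\gamma$ from those of other geodesics with the same endpoints.

The exterior is globally hyperbolic and $\mathcal T/\Sigma$ is normally hyperbolic, so the following results apply.

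1. For $t>t'$, $G$ is a classical Lagrangian distribution on the manifold of covectors $(\xi,-\xi')$ joined by null geodesics. Here "classical" means that its symbol has an expansion in homogeneous terms. See [7, Theorem 6.5.3], and [19] for bundles.
2. Along a null bicharacteristic that avoids the wavefront set of $\mathcal Tu$, the distribution $u$ is singular either everywhere or nowhere [7, Theorem 6.1.1].
3. The principal symbol of a classical Lagrangian distribution is smooth on the Lagrangian. If it vanishes on an open set, the order of the distribution drops by one there [20, Sec. 25.1].

If the endpoints of $\gamma$ are not conjugate, the endpoints of nearby segments fill an analytic hypersurface, which we call the *sheet* of $\gamma$. Property 1 then says that $G$ is conormal to this sheet at $\gamma$.

## III. WKB waves to all orders

### A. The recursion

The functions $p^{-1/2}\exp(\pm i\int p\,dq/\Delta)$ solve Eq. (2.4) if

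$$
p^2=Q+p^{1/2}(\Delta\partial_q)^2p^{-1/2}.\tag{3.1}
$$

This is the usual phase-integral form of the WKB series, whose contour integrals go back to Dunham [21]. Equation (3.1) has a unique formal solution

$$
p=\lambda y+\sum_{n\ge0}p_n\lambda^{-n},\tag{3.2}
$$

in which each step requires only differentiation and division by $2y$. The first two terms are

$$
p_0=\frac{\epsilon s_j(2\Delta\dot P-P\dot\Delta)}{2y},\tag{3.3}
$$

$$
\frac{p_1}{\Delta}=\frac{5\Delta\dot R^2}{32y^5}-\frac{\partial_q(\Delta\dot R)}{8y^3}
+s_j^2\,\frac{4P\dot P\dot\Delta-4\Delta\dot P^2-\dot\Delta^2}{8y^3}.\tag{3.4}
$$

The integral of $p_0$ is elementary. Differentiation confirms that

$$
S\equiv\exp\Big(i\sum_j\int\frac{p_0\,dq}{\Delta}\Big)
=\left[\frac{(P_r'+y_r')(P_z+iy_z)}{(P_r+y_r)(P_z'+iy_z')}
\sqrt{\frac{\Delta_r\Delta_z'}{\Delta_r'\Delta_z}}\right]^s .\tag{3.5}
$$

Along a regular geodesic, $S$ is analytic in $\tau$ and never zero.

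For $n\ge1$ the terms of the series have three properties.

First, $p_n$ is odd in $y$, because Eq. (3.1) is invariant under $p\to-p$.

Second, $p_n/\Delta$ is a polynomial in $q,E,L$ divided by a power of $y$. To see this, write $p=\lambda y+p_0+\tilde p$. The derivative term in Eq. (3.1) carries an overall factor of $\Delta$. So does $Q-(\lambda y+p_0)^2$, which is $2y\Delta$ times the last term of Eq. (3.4). Hence $2(\lambda y+p_0)\tilde p+\tilde p^2$ is a multiple of $\Delta$, and the claim follows by induction.

Third, when $R$ is quartic, $p_n=O(q^{1-n})$ at large $q$. This also follows by induction, since the coefficient of $\lambda^{b}$ in $Q$ is $O(q^{b+2})$ and $\Delta\partial_q$ raises the degree by at most one. In particular, $p_n\,dq/\Delta$ has no residue at infinity.

### B. Reduction of the integrals

Let $\mathcal F$ be the set of rational expressions in

$$
E,\quad L,\quad q_j,\quad q_j',\quad y_j,\quad y_j',\quad \tau_j,\quad I_j\qquad(j=r,z).\tag{3.6}
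$$

Consider $\int f\,dq/y^{2n+1}$, where $f$ is a polynomial and the integrand has no residue at infinity. Hermite's reduction shows that this integral belongs to $\mathcal F$, as follows.

Since $R$ has simple roots, we can write $f=f_1R+f_2\dot R$ with polynomials $f_1,f_2$. For $n\geq1$,

$$
\int\frac{f\,dq}{y^{2n+1}}=-\frac{2}{2n-1}\left[\frac{f_2}{y^{2n-1}}\right]_{q'}^{q}
+\int\Big(f_1+\frac{2\dot f_2}{2n-1}\Big)\frac{dq}{y^{2n-1}} .\tag{3.7}
$$

We repeat this until $n=0$, and then subtract derivatives of $q^by$ to lower the degree of the numerator. What remains is $\int(c_0+c_1q+c_2q^2)\,dq/y$.

Neither quartic has a cubic term, so only the term in $c_1$ has a residue at infinity. Exact differentials have none, and therefore $c_1=0$. For $a=0$ the polynomial $R_z$ is quadratic, and the same steps leave only $\tau_z$, with no condition on the residue.

The resulting rational expression does not depend on the number of turning points. Moreover, $\mathcal F$ is closed under $\partial_E$ and $\partial_L$, since differentiation in a parameter preserves the vanishing of a residue.

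## IV. Superposition of the waves

### A. The integral

For each coordinate we form the two-point wave

$$
W_j=(pp')^{-1/2}\exp\Big(i\int\frac{p\,dq}{\Delta}\Big),\tag{4.1}
$$

choosing the root whose leading term is $|\lambda|^{-1}|yy'|^{-1/2}$. Then

$$
e^{-i\omega(t-t')+im(\phi-\phi')}W_rW_z=\lambda^{-2}\mathcal B\,e^{i\lambda g},
$$

where

$$
g=-E(t-t')+L(\phi-\phi')+\sum_j\int\frac{y\,dq}{\Delta},\tag{4.2}
$$

$$
\mathcal B=\mathcal B_0\prod_j\Big(\frac{pp'}{\lambda^2yy'}\Big)^{-1/2}
\exp\Big(i\sum_{n\ge1}\lambda^{-n}\!\int\frac{p_n\,dq}{\Delta}\Big),\qquad
\mathcal B_0=\frac{S}{\sqrt{|Y|}} .\tag{4.3}
$$

The angle $\phi-\phi'$ is accumulated continuously along $\gamma$. By Sec. III, every coefficient of the series $\mathcal B/\mathcal B_0$ lies in $\mathcal F$.

Near the endpoints of a regular segment we define

$$
\mathcal G=\frac{i}{4\pi^2}\int_{-\infty}^{\infty}\!\lambda\,d\lambda\;(-i\,\mathrm{sgn}\lambda)^{\nu}\int dE\,dL\;\chi\,\mathcal B\,e^{i\lambda g}.\tag{4.4}
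$$

Here $\chi(E,L)$ is a cutoff of small support that equals one near the constants of $\gamma$. By $\mathcal B$ we now mean any smooth symbol that has the asymptotic series (4.3) and vanishes for $|\lambda|<1$. These choices do not affect the singularity at $\gamma$. The integrand solves the wave equation to all orders in $1/\lambda$, so $\mathcal T\mathcal G$ is smooth.

### B. Stationary phase

Let capital indices run over $(E,L)$, and put $e_A=\partial_AP$. Explicitly,

$$
e_r=(r^2+a^2,\,-a),\qquad e_z=(-a\Delta_z,\,1).
$$

These two vectors are independent, since their determinant is $\Sigma$. From $\partial y/\partial P=\epsilon P/y$ and $\partial^2y/\partial P^2=-\Delta/y^3$ we find

$$
g-E\,\partial_Eg-L\,\partial_Lg=-w,\qquad w\equiv\tau_r-\tau_z,\tag{4.5}
$$

$$
-\partial_A\partial_Bg=N_{AB}\equiv\sum_j\int\frac{e_Ae_B}{y^3}\,dq .\tag{4.6}
$$

The conditions $\partial_Ag=0$ are Carter's integrated equations for $t$ and $\phi$. Stationarity in $\lambda$ adds the condition $\tau_r=\tau_z$. These three conditions have independent differentials in $(t,\phi,z)$. Thus $\lambda g$ is a nondegenerate phase function for the Lagrangian of property 1, whether or not the endpoints are conjugate.

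Since $y_r'y_z'\ne0$, the constants $(E,L)$ are local coordinates on the null directions at $x'$. A variation of them keeps both endpoints fixed to first order exactly when it lies in the kernel of $N$. The multiplicity of $x$ as a conjugate point is therefore $\dim\ker N$.

Suppose now that $\det N\ne0$, and let $n_-$ be the number of negative eigenvalues of $N$. The equations $\partial_Ag=0$ determine $E$ and $L$ as analytic functions of $(x,x')$, both on and off the light cone. The sheet is $w=0$. Stationary phase in $(E,L)$ [20, Theorem 7.7.5] gives

$$
\mathcal G\simeq\frac{\mathcal A}{2\pi}\int_{|\lambda|>1}\!d\lambda\,(-i\,\mathrm{sgn}\lambda)^{k}e^{-i\lambda w}\sum_{n\ge0}a_nh^n,\qquad h=\frac{i}{\lambda},\tag{4.7}
$$

where

$$
\mathcal A=\frac{S}{\sqrt{|Y\det N|}},\qquad k=\nu-n_-,\tag{4.8}
$$

$$
\sum_{n\geq 0}a_nh^n=\frac1{\mathcal B_0}\exp\Big(-\frac h2N^{AB}\partial_A\partial_B\Big)\Big[\mathcal B\,e^{-\hat g/h}\Big].\tag{4.9}
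$$

Equation (4.9) is evaluated at the stationary point. The matrix $N^{AB}$ is the inverse of $N_{AB}$ at that point, and $\hat g$ is $g$ minus its quadratic Taylor polynomial there.

Each power of $h$ receives finitely many terms, and $a_0=1$. The terms contain only $N^{AB}$, derivatives of $N_{AB}$ and of $\ln\mathcal B_0$, and the coefficients of $\mathcal B/\mathcal B_0$ with their derivatives. The integrand of Eq. (4.6) has no residue at infinity. Hence every $a_n$ belongs to $\mathcal F$.

## V. Matching to the Green function

We now prove that $G\simeq\mathcal G$ at every regular segment. We fix $x'$ and move $x$ along the geodesic. We describe the part with $\lambda>0$. The part with $\lambda<0$ is treated in the same way, with the factors of $\mathrm{sgn}\lambda$ shown in Eqs. (4.4) and (4.7).

### A. Completeness of the angular waves

Put $K=\lambda^2$, so that $d\omega\,dm\,dK=2|\lambda|^3d\lambda\,dE\,dL$. For $z$ and $z'$ near the starting point of $\gamma$, define

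$$
\Pi=\frac1{2(2\pi)^3}\int d\omega\,dm\,dK\;\chi\,e^{-i\omega(t-t')+im(\phi-\phi')}W_z .\tag{5.1}
$$

Write the leading phase of $W_z$ as $(z-z')\eta$. At $z=z'$ we have $|\partial\eta/\partial K|=1/|2\lambda y_z|$. Changing variables from $K$ to $\eta$ shows that $\Pi$ is the kernel of a classical pseudodifferential operator in $(t,\phi,z)$, with principal symbol $\chi$.

We claim that its full symbol equals one in the open cone where $\chi=1$. Since $W_z$ solves the angular equation in both $z$ and $z'$, the commutator $[\mathcal L_z,\Pi]$ is smoothing. The first nonzero homogeneous term in the symbol of $\Pi-1$ would therefore be constant along the Hamiltonian flow of $\mathcal L_z$. That flow preserves $\omega,m,K$ and moves $z$ at nonzero speed.

This argument does not use the particular coefficient functions of $\mathcal L_z$, and the symbol at a given $z$ depends only on the coefficients near that point. We may therefore deform them so that they are unchanged near the starting point and constant a short distance away, while keeping $y_z\ne0$.

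In the constant region, $p=\pm\sqrt Q$ solves Eq. (3.1) exactly. The substitution $\eta=p/\Delta_z$ then turns Eq. (5.1) into the Fourier inversion formula with the cutoff $\chi$. The supposed first term vanishes in that region, and so it vanishes along the whole flow. This proves the claim.

### B. Near the source

Define $\mathcal G_0$ by Eq. (4.4) with $\nu=0$, choosing the sign of $y_r$ to be that of $r-r'$. It agrees with $\mathcal G$ near $\gamma$ for small $\tau>0$.

With this choice $W_r$ is continuous at $r=r'$. Because $p$ is odd in $y$, the derivative $\Delta_r\partial_rW_r$ jumps there by $2i\,\mathrm{sgn}\lambda$, to all orders. It follows that

$$
\mathcal T\mathcal G_0=-4\pi\,\delta(r-r')\,\Pi+\mathcal R ,\tag{5.2}
$$

where $\mathcal R$ is smooth up to $r=r'$ from each side. The wavefront set of $\mathcal R$ is conormal to $r=r'$, so it misses our geodesic, on which $E\neq0$. By Sec. V A, the wavefront set of $\mathcal T(G-\mathcal G_0)$ misses the geodesic for all small $|\tau|$, including $\tau=0$.

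For $\tau<0$, $G$ vanishes because $t<t'$. The distribution $\mathcal G_0$ is not singular on the geodesic there either: its radial momentum points away from $r'$, while that of the geodesic points toward $r'$. Property 2 now gives $G\simeq\mathcal G$ for small $\tau>0$.

### C. Between turning points

On an open interval of $\tau$ without turning points, $G$ and $\mathcal G$ both solve the homogeneous equation up to smooth terms. By property 2, if they match at one point of the interval, they match on all of it. This includes any caustics in the interval.

On such an interval the matrix

$$
\frac{dN_{AB}}{d\tau}=\sum_j\frac{e_Ae_B}{y^2}\tag{5.3}
$$

is positive definite. The eigenvalues of $N$ can thus cross zero only upward, and $k$ increases by the multiplicity of each conjugate point. For small $\tau>0$ we have $N>0$ and $k=0$.

### D. Across a turning point

Let $\tau_0$ be a turning point that is not conjugate to $x'$, and suppose that $G\simeq\mathcal G$ just before it. Since $E\ne0$, the sheet near $\tau_0$ has the form $t-t'=T$, with $T$ an analytic function of the spatial points. Put $u=\mathrm{sgn}(E)\,(t-t'-T)$. By property 1, the positive-frequency part of $G$ has a unique expansion

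$$
\int_1^\infty d\mu\;e^{-i\mu u}\sum_nb_n\mu^{-n},\qquad\partial_tb_n=0 .\tag{5.4}
$$

The equation $\mathcal TG=0$ gives the usual transport equations. Each is a linear ordinary differential equation for $b_n$ along the rays, with analytic coefficients and a source built from $b_{n-1}$. Before $\tau_0$ the $b_n$ are those of $\mathcal G$, so they are analytic on an open part of the sheet. By induction on $n$, they remain analytic through $\tau_0$. Also $b_0\ne0$, since its equation is homogeneous.

On either side of $\tau_0$ we can bring $\mathcal G$ to the form (5.4) by Taylor expanding Eq. (4.7) in $t$ and integrating by parts in $\lambda$. The set $\mathcal F$ is closed under this operation, because $\partial_tw=E$ and $\partial_t(E,L)=-(N^{EE},N^{LE})$. We obtain

$$
b_0^{\mathcal G}=\frac{(-i)^k\mathcal A}{2\pi|E|},\qquad \frac{b_n^{\mathcal G}}{b_0^{\mathcal G}}\in\mathcal F,\tag{5.5}
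$$

with the same rational expressions on both sides.

Along the geodesic, all the quantities (3.6) are analytic in $\tau$, even at $\tau_0$. The ratios in Eq. (5.5) are therefore meromorphic in $\tau$. They equal $b_n/b_0$ before $\tau_0$, and so they equal $b_n/b_0$ after it.

It remains to compare the leading terms. The function $Y\det N$ is meromorphic, and before $\tau_0$ it equals a constant times $S^2/b_0^2$. It is therefore analytic and nonzero at $\tau_0$, and so is $\mathcal A$. The leading terms thus agree after $\tau_0$ provided that $k$ does not change.

Suppose that $c$ of the two coordinates turn at $\tau_0$, where $c=1$ or $2$. Then

$$
N=-\frac{C}{\tau-\tau_0}+\text{analytic},
$$

with $C$ positive semidefinite of rank $c$. Exactly $c$ eigenvalues pass from $+\infty$ to $-\infty$. If $c=1$, the other eigenvalue has a nonzero limit, because $Y$ has a simple zero and $Y\det N$ does not vanish. Both $\nu$ and $n_-$ therefore increase by $c$, and $k$ is unchanged.

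### E. The remaining segments

Induction over the turning points proves $G\simeq\mathcal G$ for every regular segment none of whose turning points is conjugate to $x'$. It also shows that $k$ counts conjugate points. These segments are dense among the regular ones. Indeed, conjugate points on a null geodesic are isolated, so a small shift of $x'$ along $\gamma$ removes any coincidence.

Near an arbitrary regular segment, $G-\mathcal G$ is a classical Lagrangian distribution whose principal symbol vanishes on a dense set. By property 3, the symbol vanishes identically and the order drops by one. Repeating the argument gives $G\simeq\mathcal G$. The meaning of $k$ extends as well, since both $k$ and the number of conjugate points are locally constant when the endpoints are not conjugate.

Finally, let $\gamma$ have nonconjugate endpoints but not be regular. By property 1, $G$ has a conormal expansion like Eq. (5.4), with coefficients that are smooth on the sheet. They are therefore the limits of their values on regular segments.

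## VI. The Green function

### A. The complete singular part

The integral over $\lambda$ in Eq. (4.7) produces the following distributions, where $dF_k/dw=f_k$.

| $k \bmod 4$ | $0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|
| $f_k(w)$ | $\delta(w)$ | $-\mathrm{PV}\,\frac1{\pi w}$ | $-\delta(w)$ | $\mathrm{PV}\,\frac1{\pi w}$ |
| $F_k(w)$ | $H(w)$ | $-\frac1\pi\ln\lvert w\rvert$ | $-H(w)$ | $\frac1\pi\ln\lvert w\rvert$ |

Each factor of $h$ integrates once in $w$, up to a smooth function. We have thus established the following.

**(a)** At every regular segment, including those that end on a caustic, $G\simeq\mathcal G$ with $\mathcal G$ given by Eq. (4.4).

**(b)** At every regular segment with nonconjugate endpoints,

$$
\boxed{\,G\simeq\mathcal A\,f_k(w)+V\,F_k(w),\qquad
V=\mathcal A\sum_{n\ge1}\frac{a_n\,w^{n-1}}{(n-1)!}\,}\tag{6.1}
$$

Here $w=\tau_r-\tau_z$, the amplitude $\mathcal A$ is given by Eq. (4.8), and $k=\nu-n_-$ is the number of conjugate points counted with multiplicity. The $a_n$ are the rational functions of the quantities (3.6) generated by Eq. (4.9). The Appendix shows that the series converges near the sheet.

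**(c)** At any other segment with nonconjugate endpoints, $G\simeq\mathcal A_uf_k(u)+VF_k(u)$, where $u$ is any defining function of the sheet that increases to the future. On the sheet, $\mathcal A_u$ is the limit of $\mathcal Au/w$, and all derivatives of $V$ are the limits of those in (b).

If $x\ne x'$ are not conjugate along any null geodesic, the connecting null geodesics are isolated. By global hyperbolicity they are finite in number. Near such a pair, $G$ is the sum of their contributions plus a smooth function.

### B. The first tail coefficient

Let $\ell=\ln\mathcal B_0$. We denote derivatives of $\ell$ and $g$ by capital subscripts, and raise indices with $N^{AB}$. The term of order $h$ in Eq. (4.9) is

$$
\begin{aligned}
a_1={}&\beta-\tfrac12\big(\ell^A{}_A+\ell^A\ell_A\big)-\tfrac12\,\ell^Ag_{AB}{}^B-\tfrac18\,g^A{}_A{}^B{}_B\\
&-\tfrac18\,g_{AB}{}^B\,g^{AC}{}_C-\tfrac1{12}\,g_{ABC}\,g^{ABC}.
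\end{aligned}\tag{6.2}
$$

Its ingredients are

$$
\begin{aligned}
\beta&=\sum_j\Big[\int\frac{p_1\,dq}{\Delta}+\frac i2\Big(\frac{p_0}{y}+\frac{p_0'}{y'}\Big)\Big],\\
\ell_A&=\sum_j\epsilon\Big[is_j\Big(\frac{e_A}{y}-\frac{e_A'}{y'}\Big)-\frac{Pe_A}{2y^2}-\frac{P'e_A'}{2y'^2}\Big],\\
g_{ABC}&=3\sum_j\int\frac{\epsilon P\,e_Ae_Be_C}{y^5}\,dq,\\
g_{ABCD}&=3\sum_j\int\frac{(\epsilon y^2-5P^2)\,e_Ae_Be_Ce_D}{y^7}\,dq .
\end{aligned}\tag{6.3}
$$

On the light cone inside a normal neighborhood, $d\sigma=-(I_r+a^2I_z)\,dw$. The Hadamard biscalars there are

$$
U=(I_r+a^2I_z)\,\mathcal A,\qquad V=\mathcal A\,a_1 .\tag{6.4}
$$

For $s=0$ the first equation is the Kerr form of the plane-wave formula for the van Vleck determinant [15].

Beyond the normal neighborhood, $\mathcal Aa_1$ is the coefficient of the subleading cycle $F_k$, found for Schwarzschild in [9]. In particular, $G$ jumps by $(-1)^{k/2}\mathcal Aa_1$ across each $\delta$ pulse. The eikonal sum of [12] does not produce such a jump, and a step function was added there by hand.

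## VII. Limiting cases

### A. Flat and Schwarzschild spacetimes

For $a=0$ the matrix $N$ is diagonal, and $a_1$ is the sum of an angular and a radial part. We first take $s=0$.

For the angular part we use the limit $L\to0$, with $v=z/\sqrt{1-z^2}$. Then $N=v-v'$ and $g_{LLL}=\ell_L=0$, while

$$
g_{LLLL}=-3N-v^3+v'^3,\qquad \ell_{LL}=1+\tfrac12(v^2+v'^2),\qquad\beta=\tfrac18(N+\tau).
$$

Equation (6.2) gives $(\tau-\cot\tau)/8$. This is the first correction in the large-$l$ expansion of $P_l(\cos\tau)$, with $\lambda^2=l(l+1)$.

For the radial part at $M=0$, we scale $E$ to one and put $r^2=1+v^2$, $y_r=rv$. With $N=1/v'-1/v$ and $n=N\cot\tau$, we find

$$
\begin{aligned}
g_{EEE}&=N(N^2+3n),& g_{EEEE}&=-3N\big[N^4+(5n-2)N^2+5n^2-n\big],\\
\ell_E&=-\tfrac12N^2-n,& \ell_{EE}&=N^4+\big(4n-\tfrac52\big)N^2+2n^2-n,
\end{aligned}
$$

and $\beta=\tfrac5{24}N^3+\tfrac18(5n-4)N-\tfrac18\tau$. Equation (6.2) now gives $(\cot\tau-\tau)/8$. The two parts cancel, as Huygens' principle requires.

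For $M\ne0$ and $s\ne0$, the terms of $a_1$ proportional to $s^2$ come from Eq. (3.4) and from $\ell^A\ell_A$. On a short segment they sum to $-2Ms^2\tau/r$ at leading order, while $\mathcal A\approx1/(r^2\tau)$. The product is $-2Ms^2/r^3$, which is the coincidence limit of $V$ found in [11].

### B. Late times and the QNM approximation

Take $s=0$ and $a<M$. Consider regular segments with one radial turning point, whose constants approach those of a nonequatorial spherical photon orbit. We keep $r$ and $r'$ in a compact range outside that orbit, and keep $|y_z|$ and $|y_z'|$ bounded away from zero.

Let $r_p$ be the location of the minimum of $R_r$, and put $\delta_p=-R_r(r_p)\to0^+$ and $\kappa^2=\ddot R_r(r_p)/2$. The function $X=\sqrt{R_r+\delta_p}$ is a smooth coordinate on $r\ge r_p$, with $dr=J\,dX$ and $J(0)=1/\kappa$. For smooth $f$, expansion at $X=0$ and an integration by parts give

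$$
\begin{aligned}
\int_{\sqrt{\delta_p}}^X\frac{f\,dX}{(X^2-\delta_p)^{1/2}}&=f(0)\ln\frac{2X}{\sqrt{\delta_p}}+\int_0^X\frac{f-f(0)}{X}\,dX+O(\delta_p\ln\delta_p),\\
\int_{\sqrt{\delta_p}}^X\frac{f\,dX}{(X^2-\delta_p)^{3/2}}&=-\frac{f(0)}{\delta_p}+O(\ln\delta_p),
\end{aligned}\tag{7.1}
$$

where the second integral is a finite part.

Define $\rho=X\exp\int_0^X(\kappa J-1)\,dX/X$. We add the two radial legs and note that the periodic polar motion contributes $O(\tau)$ to $N$. This gives

$$
\kappa\tau=\ln\frac{4\rho\rho'}{\delta_p}+O(\delta_p\tau),\qquad
N_{AB}=-\frac{2\,e_Ae_B|_{r_p}}{\kappa\,\delta_p}+O(\tau).\tag{7.2}
$$

The vector $(a,\,r_p^2+a^2)$ annihilates the large term. Contracting $N$ twice with it gives

$$
\mathcal N=\int\left[\frac{a^2(r^2-r_p^2)^2}{y_r^2}+\frac{(r_p^2+a^2z^2)^2}{y_z^2}\right]d\tau ,\tag{7.3}
$$

and so $\det N=-2\mathcal N/(\kappa\delta_p)+O(\tau^2)$. As long as $\mathcal N$ stays away from zero,

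$$
\mathcal A=\sqrt{\frac{2\kappa\rho\rho'}{|Y\mathcal N|}}\;e^{-\kappa\tau/2}\,\big[1+O(\tau^2e^{-\kappa\tau})\big].\tag{7.4}
$$

To convert to coordinate time, write $dt/d\tau=\Gamma(r)+a^2Ez^2$, where $\Gamma=(r^2+a^2)P_r/\Delta_r+aL-a^2E$. Let $\langle z^2\rangle$ be the Mino-time average. The Lyapunov exponent is $\Omega_I=\kappa/[\Gamma(r_p)+a^2E\langle z^2\rangle]$. By Eq. (7.1), the integral of $\Gamma-\Gamma(r_p)$ over one leg tends to a function $b(r)$. Hence

$$
\kappa\tau=\Omega_I\Big[t-t'-b(r)-b(r')+a^2E\int\big(\langle z^2\rangle-z^2\big)\,d\tau\Big]+o(1).\tag{7.5}
$$

Equations (7.4) and (7.5) have the structure of the eikonal amplitude of [12], with $\mathcal N$ in place of the second derivative of their geometric phase. The angular exponent differs in two signs. Here it is the difference of a function at the two endpoints, and its integrand has zero mean. In the preprint of [12] the exponent $\Upsilon$ is the sum over the endpoints, with integrand $\langle z^2\rangle+z^2$. Both versions vanish in Schwarzschild.

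## VIII. Conclusion and future work

We have solved the hierarchy of transport equations for the Kerr Green function along null geodesics, for scalar and Teukolsky fields. The same four elliptic integrals suffice at every order and after any number of caustic crossings.

The result has three limits. It does not determine the smooth remainder. The radius of convergence in Eq. (6.1) has not been bounded uniformly at late times or near caustics. Finally, at a caustic reached by a nonregular geodesic, such as an equatorial one, the symbol is fixed by continuity, but we have not written an explicit integral.

A natural application is the worldline calculation of the self-force [2]. Away from caustics, subtracting enough terms of Eq. (6.1) leaves a remainder with any desired number of continuous derivatives, which should be much better suited to a mode sum than $G$ itself. The same coefficients give the finite-wavelength corrections to each image of a point source lensed by a rotating black hole.

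## Appendix: Convergence of the series

We prove that $|a_n|\le C^{n+1}n!$ near a regular segment with nonconjugate endpoints. The estimates are the standard ones for analytic symbols [22]. The constant $C$ may change from one step to the next.

The logarithmic derivative $\Xi=\Delta\partial_q\ln u$ obeys $\Xi^2+\Delta\dot\Xi+Q=0$. Writing $\Xi=i\lambda y+\sum_{n\geq0}\Xi_n\lambda^{-n}$, we have for $n\ge1$

$$
2iy\,\Xi_{n+1}=-\Delta\dot\Xi_n-\sum_{b=0}^n\Xi_b\,\Xi_{n-b}.\tag{A1}
$$

Cover the integration contours by finitely many complex discs on whose closures $y\Delta\ne0$, with $(E,L)$ in a small complex neighborhood. Let $d\le1$ be the distance to the edge of a disc, and suppose that $|\Xi_b|\le C_0C^b\,b!\,d^{-b-1}$ for $b\le n$. Cauchy's estimate on a circle of radius $d/(n+2)$ gives

$$
|\dot\Xi_n|\le e\,(n+2)\,C_0C^n\,n!\,d^{-n-2}.
$$

We also have

$$
\sum_{b=0}^nb!\,(n-b)!\le3\,n!\,.\tag{A2}
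$$

For large enough $C$, Eq. (A1) then reproduces the bound at order $n+1$.

Since $ip$ is the part of $\Xi$ that is odd in $y$, we obtain $|p_n|\le C^{n+1}n!$ near the contours. By repeated use of Eq. (A2), bounds of this type survive the products, powers and exponential in Eq. (4.3). They therefore hold for the coefficients $\mathcal B_n$ of $\mathcal B$.

The holomorphic Morse lemma makes $g$ exactly quadratic in new variables, with a Jacobian $\mathcal J$ that is analytic in $(x,x')$. Up to a common analytic factor and constant phases, $a_n$ is then the sum over $b\le n$ of

$$
\frac{1}{2^b\,b!}\,\nabla^{2b}\big(\mathcal J\mathcal B_{n-b}\big),
$$

evaluated at the stationary point. By Cauchy's estimate, each term is bounded by $C^{n+1}(2b)!\,(n-b)!/b!$. Using $(2b)!\le4^b(b!)^2$ and Eq. (A2), we find $|a_n|\le C^{n+1}n!$.

This bound holds in a complex neighborhood of the endpoints. The series in Eq. (6.1) thus converges to an analytic function for $|w|<1/C$.
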